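\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A_q}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\tilde{\mathcal G}}
\newcommand{\tg}{\tilde g}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}

\begin{document}
\title{\bf The alternating central extension of the\\
$q$-Onsager algebra at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $O_q$ denote the $q$-Onsager algebra over a field $\F$, and let $\A$ denote its alternating central extension. For $q$ not a root of unity, Terwilliger gave a PBW basis for $\A$ and an isomorphism $O_q\otimes\F[z_1,z_2,\ldots]\to\A$. We extend this theorem to every nonzero $q$ such that $q^4\neq1$. Let $\ell$ denote the order of $q^2$. We show that the PBW basis persists. We find explicit generators for the kernel $J$ of the natural map $O_q\to\A$; at a root of unity this ideal is not finitely generated. If $\ell$ is odd or infinite, then $\A$ is isomorphic to $(O_q/J)\otimes\F[z_1,z_2,\ldots]$. If $\ell$ is even, then no factorization of this kind exists. At each of these roots of unity the center of $\A$ is a polynomial algebra on explicit generators, and $\A$ is free over it.
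\end{abstract}

\section{Introduction}

The $q$-Onsager algebra $O_q$ \cite{bas1,qSerre} has generators $W_0,W_1$, subject to the two $q$-Dolan/Grady relations. It arises from tridiagonal pairs and from integrable systems with a boundary. The associated current algebra $\A$ is due to Baseilhac and Koizumi \cite{BK05} and Baseilhac and Shigechi \cite{basnc}. It has four families of generators $\W_{-k}$, $\W_{k+1}$, $\G_{k+1}$, $\tG_{k+1}$ $(k\in\N)$, said to be alternating.
\medskip

\noindent Assume for the moment that $q$ is not a root of unity. Building on work of Baseilhac and Belliard \cite{basBel}, Terwilliger showed in \cite[Theorem~6.1]{ACE} that the alternating generators give a PBW basis for $\A$. He showed in \cite[Theorems~9.14,~10.2]{ACE} that the center of $\A$ is a polynomial algebra on some elements $\{\cZ_n\}_{n=1}^\infty$, and that there is an algebra isomorphism
\begin{equation}\label{eq:phi}
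\phi:O_q\otimes\F[z_1,z_2,\ldots]\to\A,\qquad W_i\otimes1\mapsto\W_i,\qquad 1\otimes z_n\mapsto\cZ_n.
\end{equation}
In \cite{OqACE} he related the alternating generators to the root vectors of Baseilhac and Kolb \cite{BK}. More recently, Zhu found another PBW order for $\A$ \cite{zhu1}. In \cite{zhu2} Zhu proved that the root vectors give a PBW basis for $O_q$ in every order, gave twelve alternating PBW bases for $O_q$, and determined some centralizers. Baseilhac and Gainutdinov gave an FRT presentation of $O_q$ \cite{BG}. All of this work excludes roots of unity.
\medskip

\noindent In the present paper $\F$ is any field, and we assume only that $q\neq0$ and $q^4\neq1$. Some such assumption is unavoidable, since the definition of $\cZ_n$ involves $(q^2-q^{-2})^{-1}$. Let $\ell$ denote the multiplicative order of $q^2$, so $3\leq\ell\leq\infty$. Let $\U$ denote the subalgebra of $\A$ generated by $\W_0,\W_1$. We will use real root vectors $B_n$ $(n\in\Z)$, imaginary root vectors $\Theta_n$ $(n\geq1)$, and certain linear combinations $\gamma_n$ of the $\tG_k$. Our main results are the following.
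\begin{enumerate}
\item[$\bullet$] The PBW basis of \cite{ACE} remains a PBW basis for $\A$. Moreover the $B_n,\Theta_n,\gamma_n$ give a PBW basis for $\A$ in every linear order, and the $B_n,\Theta_n$ do the same for $\U$ (Theorem \ref{thm:pbw}).
\item[$\bullet$] Let $J$ denote the kernel of $O_q\to\A$. If $\ell=\infty$ then $J=0$. If $\ell<\infty$ and $\ell\neq4$, then the ideal $J$ is generated by
\[
[\Theta_1,\Theta_{k\ell-1}],\qquad k\geq1,
\]
and none of these generators is redundant. If $\ell=4$ then one more family of generators is required. At no root of unity is $\U$ finitely presented (Theorems \ref{thm:ker}, \ref{thm:min}).
\item[$\bullet$] If $\ell<\infty$, then the center of $\A$ is the polynomial algebra on the $\cZ_n$, the $\ell$th Chebyshev polynomials in the $B_n$, and the nonconstant coefficients of a norm $\prod_{j=0}^{\ell-1}\gamma(q^{2j}u)$. The algebra $\A$ is free over its center. The center of $\U$ has a similar description (Theorem \ref{thm:center}).
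\item[$\bullet$] If $\ell$ is odd or infinite, then there is an explicit algebra isomorphism $(O_q/J)\otimes\F[z_1,z_2,\ldots]\to\A$ (Theorem \ref{thm:odd}).
\item[$\bullet$] If $\ell$ is even, then $\A$ is not isomorphic to the tensor product of a finitely generated algebra and a commutative algebra (Theorem \ref{thm:even}).
\end{enumerate}
The isomorphism \eqref{eq:phi} is the case $\ell=\infty$ of the fourth bullet. By the second bullet, $\phi$ is an isomorphism only in that case.
\medskip

\noindent We now credit the ideas that we use. For $q$ not a root of unity, the relations among the root vectors are due to Baseilhac and Kolb \cite{BK} and Lu and Wang \cite{LuWang}. Their connection with the alternating generators, including the factorization in Proposition \ref{prop:Z}, is due to Terwilliger \cite{OqACE}. We prove these formulas again, because we must control the denominators; indeed some of them are false in $O_q$ at a root of unity. Our straightening argument in Section 5, and the device of raising the largest index in Section 7, are modeled on \cite{zhu2}. The form of the center is suggested by earlier work at roots of unity: Beck and Kac \cite{BeckKac} for quantum affine algebras, Tarasov \cite{tarasov} for averages of monodromy matrices, and Huang \cite{huang} for Chebyshev polynomials in the universal Askey--Wilson algebra. Quantum symmetric pairs of finite type are treated by Song and Zhang \cite{SZ}. As far as we know, the above results are new at every root of unity. The only outside results used in our proofs are the diamond lemma \cite{berg} and the PBW theorem of \cite{ACE} for a transcendental parameter.
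\medskip

\noindent Here is an outline. In Section 2 we define $O_q$ and $\A$. In Section 3 we describe root vectors using symmetric Laurent polynomials, and in Section 4 we apply this description to $\A$. Section 5 is about PBW bases. In Section 6 we find the kernel of $O_q\to\A$. In Section 7 we find the center of $\A$. Section 8 is about tensor product factorizations. Appendix A contains an application of the diamond lemma that is needed in Section 6.

\section{The algebras $O_q$ and $\A$}

We fix some notation. Let $\N=\{0,1,2,\ldots\}$. Algebras are associative, unital, and over the field $\F$. A linearly ordered subset of an algebra gives a {\it PBW basis} whenever its weakly increasing products, including the empty product, form a basis. All generating functions are formal, and linear maps act on them coefficientwise.
\medskip

\noindent Fix a nonzero $q\in\F$ with $q^4\neq1$, and let $\ell$ denote the order of $q^2$. By convention $\infty$ divides no positive integer. Define
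\[
\kappa_n=q^n-q^{-n},\qquad\kappa=\kappa_1,\qquad[2]=q+q^{-1}.
\]
For $n\geq1$ we have $\kappa_n=0$ if and only if $\ell\mid n$. In particular $\kappa_2=\kappa[2]\neq0$. Write $[X,Y]=XY-YX$ and $[X,Y]_q=qXY-q^{-1}YX$. For an element $X$ of an algebra, define the operator
\begin{equation}\label{eq:Gamma}
\Gamma_X=(\sL-\sR)\bigl((q\sL-q^{-1}\sR)(q^{-1}\sL-q\sR)+\kappa_2^2\bigr),
\end{equation}
where $\sL$ and $\sR$ denote left and right multiplication by $X$.

\begin{definition}(See \cite{bas1,qSerre}.)
The algebra $O_q$ has generators $W_0,W_1$ and the {\it $q$-Dolan/Grady relations} $\Gamma_{W_0}(W_1)=0$, $\Gamma_{W_1}(W_0)=0$.
\end{definition}

\begin{definition}\label{def:A}(See \cite[Definition~3.1]{basnc}.)
The algebra $\A$ has the {\it alternating generators} $\W_{-k},\W_{k+1},\G_{k+1},\tG_{k+1}$ $(k\in\N)$. Its relations are, for $j,k\in\N$,
\begin{gather*}
[\W_0,\W_{k+1}]=[\W_{-k},\W_1]=(\tG_{k+1}-\G_{k+1})/[2],\\
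[\W_0,\G_{k+1}]_q=[\tG_{k+1},\W_0]_q=\kappa_2^2(\W_{k+1}-\W_{-k-1}),\\
[\G_{k+1},\W_1]_q=[\W_1,\tG_{k+1}]_q=\kappa_2^2(\W_{-k}-\W_{k+2}),\\
[X_j,X_k]=0,\qquad[X_j,Y_k]+[Y_j,X_k]=0.
\end{gather*}
In the last line $\{X_k\}$, $\{Y_k\}$ are any two of the sequences $\{\W_{-k}\}$, $\{\W_{k+1}\}$, $\{\G_{k+1}\}$, $\{\tG_{k+1}\}$. Let $\U$ denote the subalgebra generated by $\W_0,\W_1$.
\end{definition}

\noindent It is convenient to rescale two of the families. Put $g_0=\tg_0=1$. For $n\geq1$ put $g_n=-\G_n/(\kappa[2]^2)$ and $\tg_n=-\tG_n/(\kappa[2]^2)$. Define
\begin{align*}
\W^-(t)&=\sum_{n\in\N}\W_{-n}t^n,&\W^+(t)&=\sum_{n\in\N}\W_{n+1}t^n,\\
g(t)&=\sum_{n\in\N}g_nt^n,&\tg(t)&=\sum_{n\in\N}\tg_nt^n.
\end{align*}

\begin{lemma}
The following hold in $\A$:
\begin{gather}
[\W_0,\W^+(t)]=\kappa_2t^{-1}\bigl(g(t)-\tg(t)\bigr),\label{eq:a}\\
[\W_0,g(t)]_q=[\tg(t),\W_0]_q=\kappa\bigl(\W^-(t)-t\W^+(t)\bigr),\label{eq:b}\\
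[g(t),\W_1]_q=[\W_1,\tg(t)]_q=\kappa\bigl(\W^+(t)-t\W^-(t)\bigr),\label{eq:c}\\
t[\tg_1,\W^-(t)]=[\tg(t),\W_0],\qquad t[\tg_1,\W^+(t)]=[\tg(t),\W_1].\label{eq:d}
\end{gather}
\end{lemma}
\begin{proof}
Compare coefficients with Definition \ref{def:A}. For \eqref{eq:d} use the last relation there with $j=0$.
\end{proof}

\section{Root vectors and symmetric Laurent polynomials}

In this section we develop a notation for root vectors that applies to any algebra. We will use it for $\A$, for $O_q$, and for some quotients of $O_q$.
\medskip

\noindent Let $\Lambda$ denote the algebra of symmetric Laurent polynomials in $\xi_1,\xi_2$. Define
\[
a=\xi_1+\xi_2,\qquad e=\xi_1\xi_2,\qquad b=a/e,\qquad h_n=\sum_{i=0}^n\xi_1^i\xi_2^{n-i}.
\]
Then $\Lambda=\F[a,e^{\pm1}]$ and $\sum_nh_nu^n=(1-au+eu^2)^{-1}$. For $n\geq1$ let $\Lambda_n$ consist of the elements of $\Lambda$ that have degree less than $n$ in $a$. The $h_n$ are monic of degree $n$ in $a$, so $\Lambda_n$ has a basis $e^mh_{j-1}$ $(m\in\Z,\ 1\leq j\leq n)$. For $F\in\Lambda$ write $\overline F=F(\xi,\xi^{-1})$. The kernel of $F\mapsto\overline F$ is $(e-1)\Lambda$. For a Laurent polynomial $f$ in $\xi$, write $f_{(i)}=f(\xi_i)$.

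\begin{definition}\label{def:nu}
Let $B$ denote a linear map from $\F[\xi^{\pm1}]$ to an algebra, and write $B_n=B(\xi^n)$. Define a linear map $\mu$ by $\mu(\xi_1^i\xi_2^j)=B_iB_j$. For $F\in\Lambda$ define
\[
\nu(F)=\kappa^{-1}\mu\bigl((q\xi_2-q^{-1}\xi_1)F\bigr).
\]
Put $\Theta_0=1$ and $\Theta_n=\nu(h_{n-1})$ for $n\geq1$. Put $\Theta(u)=\sum_{n\in\N}\Theta_nu^n$. We call $B$ {\it admissible} whenever
\begin{equation}\label{eq:adm}
[\Theta_1,B(f)]=\kappa_2B\bigl((\xi-\xi^{-1})f\bigr),\qquad f\in\F[\xi^{\pm1}].
\end{equation}
\end{definition}

\noindent Explicitly, for $m\in\Z$ and $n\geq1$,
\begin{equation}\label{eq:explicit}
\nu(e^mh_{n-1})=\kappa^{-1}[B_m,B_{m+n}]_q+\sum_{i=1}^{n-1}B_{m+i}B_{m+n-i}.
\end{equation}
Thus $\kappa\Theta_1=[B_0,B_1]_q$, and \eqref{eq:adm} is the recursion $B_{n+1}=B_{n-1}+[\Theta_1,B_n]/\kappa_2$. So any two elements $B_0,B_1$ of an algebra extend to a unique admissible map, whose image lies in the subalgebra that they generate.

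\begin{remark}
Take $B_0=W_0$ and $B_1=W_1$ in $O_q$. In the notation of \cite[Section~4]{OqACE}, the Baseilhac--Kolb root vectors are $B_{n\delta+\alpha_0}=B_{-n}$, $B_{n\delta+\alpha_1}=B_{n+1}$, and $B_{n\delta}=-q^{-1}\kappa\Theta_n$.
\end{remark}

\begin{lemma}\label{lem:DG}
Let $B$ be admissible. Then $B_0,B_1$ satisfy the $q$-Dolan/Grady relations if and only if $\nu(e^{-1})=\nu(1)=\nu(e)$.
\end{lemma}
\begin{proof}
Let $\sL,\sR$ denote multiplication by $B_0$. We have $\kappa\Theta_1=(q\sL-q^{-1}\sR)B_1$ and $B_{-1}=B_1+(\sL-\sR)\Theta_1/\kappa_2$. Therefore
\[
\kappa\nu(e^{-1})-\kappa\nu(1)=(q\sR-q^{-1}\sL)B_{-1}-(q\sL-q^{-1}\sR)B_1=-\Gamma_{B_0}(B_1)/(\kappa\kappa_2).
\]
In the same way $\kappa\nu(e)-\kappa\nu(1)=\Gamma_{B_1}(B_0)/(\kappa\kappa_2)$.
\end{proof}

\noindent Next we introduce the series that govern the action of $\Theta(u)$. Put $\alpha=q^2\xi+q^{-2}\xi^{-1}$ and $\beta=q^{-2}\xi+q^2\xi^{-1}$. Define
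\[
\varphi(u)=\frac{1-\xi u}{1-\xi^{-1}u},\qquad
r(u)=\frac{\varphi(q^{-2}u)}{\varphi(q^2u)}=\frac{1-\beta u+u^2}{1-\alpha u+u^2}=\sum_{k\in\N}r_ku^k.
\]
Note that $r_0=1$, $r_1=\alpha-\beta=\kappa_2(\xi-\xi^{-1})$, and $r_2=\alpha r_1$. Define $R(u)=r(u)_{(1)}r(u)_{(2)}=\sum_{k\in\N}R_ku^k$. Then
\begin{equation}\label{eq:R}
R(u)=\frac{(1-q^{-2}au+q^{-4}eu^2)(1-q^2bu+q^4e^{-1}u^2)}{(1-q^2au+q^4eu^2)(1-q^{-2}bu+q^{-4}e^{-1}u^2)}.
\end{equation}

\begin{lemma}\label{lem:R}
The following {\rm (i), (ii)} hold:
\begin{enumerate}
\item[\rm(i)] $R_1=\kappa_2(a-b)=\kappa_2(e-1)b$ and $R_2=(q^2a+q^{-2}b)R_1-\kappa_4(e-e^{-1})$;
\item[\rm(ii)] for $k\geq1$ we have $R_k=(e-1)E_k$, with $E_k\in\Lambda_{k+1}$ and $\overline{E_k}=\kappa_{2k}(\xi^k+\xi^{-k})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding \eqref{eq:R} gives (i), and shows that $R_k\in\Lambda_{k+1}$. The substitution $\xi\mapsto\xi^{-1}$ inverts $r(u)$, so $\overline{R(u)}=1$. Hence $E_k$ exists. To find $\overline{E_k}$, put $\xi_1=\xi^{-1}$ and $\xi_2=e\xi$ in $R(u)$, and differentiate at $e=1$. This gives $\sum_k\overline{E_k}u^k=\xi\,\partial_\xi r(u)/r(u)$. Now use $\xi\,\partial_\xi\varphi(u)/\varphi(u)=-\sum_{k\geq1}(\xi^k+\xi^{-k})u^k$.
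\end{proof}

\noindent We will be concerned with the relation
\begin{equation}\label{eq:TB}
\Theta_kB(f)=\sum_{j=0}^kB(r_jf)\Theta_{k-j}.
\end{equation}
If it holds for all $f$ and all $k\leq n$, then by applying it twice we obtain
\begin{equation}\label{eq:Tnu}
\Theta_k\nu(F)=\sum_{j=0}^k\nu(R_jF)\Theta_{k-j},\qquad F\in\Lambda,\quad k\leq n.
\end{equation}
For $k=1$, relation \eqref{eq:TB} is just \eqref{eq:adm}.

\begin{lemma}\label{lem:cube}
Let $B$ be admissible and let $n\geq1$. Assume that $\nu(eF)=\nu(F)$ for all $F\in\Lambda_n$. Then \eqref{eq:TB} holds for all $f$ and all $k\leq n$.
\end{lemma}
\begin{proof}
Let $\mu_3$ denote the linear map $\xi_1^i\xi_2^j\xi_3^k\mapsto B_iB_jB_k$. For $m\in\Z$ and $i\in\N$ consider
\[
D=(\xi_1\xi_2\xi_3)^m(\xi_1+\xi_2+\xi_3-\xi_1\xi_2\xi_3)^i\prod_{1\leq j<k\leq3}(q\xi_k-q^{-1}\xi_j).
\]
This factors in two ways. If $a,e$ are formed from $\xi_1,\xi_2$, then
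\[
D=(q\xi_2-q^{-1}\xi_1)(e\xi_3)^m\bigl(a+(1-e)\xi_3\bigr)^i(q^2\xi_3^2-a\xi_3+q^{-2}e).
\]
If $a,e$ are formed from $\xi_2,\xi_3$, then
\[
D=(q\xi_3-q^{-1}\xi_2)(e\xi_1)^m\bigl(a+(1-e)\xi_1\bigr)^i(q^2e-a\xi_1+q^{-2}\xi_1^2).
\]
This gives two expressions for $\kappa^{-1}\mu_3(D)$. We record the case $i=0$, which holds for every linear map $B$:
\begin{equation}\label{eq:cube0}
\begin{split}
&q^2\nu(e^m)B_{m+2}-\nu(e^ma)B_{m+1}+q^{-2}\nu(e^{m+1})B_m\\
&\qquad=q^2B_m\nu(e^{m+1})-B_{m+1}\nu(e^ma)+q^{-2}B_{m+2}\nu(e^m).
\end{split}
\end{equation}
For $i\leq n-2$, the arguments of $\nu$ in both expressions lie in $\Lambda_n$, so we may set $e=1$ in them. By linearity, for all $f$ and all $A\in\F[a]$ of degree at most $n-2$,
\[
\nu(A)B(\alpha f)-\nu(aA)B(f)=B(\beta f)\nu(A)-B(f)\nu(aA).
\]
Modulo $u^n$ this applies to $A=u/(1-au+u^2)$. We have $\nu(A)\equiv\Theta(u)-1$ modulo $u^{n+1}$, and $aA=(u+u^{-1})A-1$. Substitute these, and use $[\Theta_1,B(f)]=B((\alpha-\beta)f)$. After multiplying by $u$ we get
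\[
\Theta(u)B\bigl((1-\alpha u+u^2)f\bigr)\equiv B\bigl((1-\beta u+u^2)f\bigr)\Theta(u)\pmod{u^{n+1}}.
\]
Now replace $f$ by $f/(1-\alpha u+u^2)$.
\end{proof}

\begin{corollary}\label{cor:root}
Let $B$ be admissible, and assume that $\nu(eF)=\nu(F)$ for all $F\in\Lambda$. Then for $m\in\Z$ and $k,n\geq1$,
\begin{align}
B_{m+n}B_m&=q^2B_mB_{m+n}+q\kappa\sum_{i=1}^{n-1}B_{m+i}B_{m+n-i}-q\kappa\Theta_n,\label{eq:R1}\\
\Theta_nB_m&=\sum_{j=0}^nB(r_j\xi^m)\Theta_{n-j},\label{eq:R2}\\
\Theta_k\Theta_n&=\Theta_n\Theta_k.\label{eq:R3}
\end{align}
\end{corollary}
\begin{proof}
Use \eqref{eq:explicit} for \eqref{eq:R1}, and Lemma \ref{lem:cube} for \eqref{eq:R2}. Use \eqref{eq:Tnu} and Lemma \ref{lem:R}(ii) for \eqref{eq:R3}.
\end{proof}

\section{The root vectors of $\A$}

Our next goal is to show that Corollary \ref{cor:root} applies to $\A$. Define
\[
x=(q^{-1}\xi+q\xi^{-1})/[2],\qquad y=(q\xi+q^{-1}\xi^{-1})/[2].
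\]
Observe that $x-y=-\kappa(\xi-\xi^{-1})/[2]$. By considering extreme terms, the elements $x^k,\xi x^k$ $(0\leq k\leq n)$ form a basis for the span of $\{\xi^i\}_{i=-n}^{n+1}$. The same holds with $x$ replaced by $\xi-\xi^{-1}$.

\begin{definition}\label{def:B}
Let $B:\F[\xi^{\pm1}]\to\A$ denote the linear map such that
\[
\W^-(t)=B\Bigl(\frac1{1-tx}\Bigr)\tg(t),\qquad\W^+(t)=B\Bigl(\frac\xi{1-tx}\Bigr)\tg(t).
\]
We adopt the notation of Definition \ref{def:nu}. Note that $B_0=\W_0$ and $B_1=\W_1$.
\end{definition}

\begin{lemma}\label{lem:conj}
For $f\in\F[\xi^{\pm1}]$,
\[
\tg(t)B(f)=B\Bigl(\frac{1-ty}{1-tx}\,f\Bigr)\tg(t),\qquad[\tg_1,B(f)]=B\bigl((x-y)f\bigr).
\]
The algebra $\A$ is generated by $\W_0,\W_1,\tg_1,\tg_2,\ldots$.
\end{lemma}
\begin{proof}
Multiply \eqref{eq:b}, \eqref{eq:c} on the right by $\tg(t)^{-1}$ to get
\begin{align*}
\tg(t)B_0\tg(t)^{-1}&=B\Bigl(q^{-2}+q^{-1}\kappa\frac{1-t\xi}{1-tx}\Bigr),\\
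\tg(t)B_1\tg(t)^{-1}&=B\Bigl(q^2\xi-q\kappa\frac{\xi-t}{1-tx}\Bigr).
\end{align*}
Since $y=q^{-2}x+q^{-1}\kappa\xi=q^2x-q\kappa\xi^{-1}$, the first formula holds for $f=1$ and $f=\xi$. For these two values of $f$, multiplying \eqref{eq:d} by $\tg(t)^{-1}$ now gives
\[
\Bigl[\tg_1,B\Bigl(\frac f{1-tx}\Bigr)\Bigr]=B\Bigl(\frac{(x-y)f}{1-tx}\Bigr).
\]
So the second formula holds for all $f$. Since $\tg_1$ commutes with $\tg(t)$, the set of $f$ that satisfy the first formula is closed under multiplication by $x-y$. So the first formula holds for all $f$. The last assertion follows from the second formula, Definition \ref{def:B}, and \eqref{eq:a}.
\end{proof}

\noindent Write $\W_f=\W^-$ if $f=1$, and $\W_f=\W^+$ if $f=\xi$. By Lemma \ref{lem:conj},
\begin{equation}\label{eq:WW}
\W_f(s)\W_{f'}(t)=\mu\Bigl(\frac{f_{(1)}f'_{(2)}(1-sy_{(2)})}{(1-sx_{(1)})(1-sx_{(2)})(1-tx_{(2)})}\Bigr)\tg(s)\tg(t).
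\end{equation}

\begin{lemma}\label{lem:shift}
For $F\in\Lambda$ we have $\nu(eF)=\nu(F)$, and $\nu(F)$ commutes with $\tg(t)$.
\end{lemma}
\begin{proof}
Let $I$ denote the subspace of those $F\in\Lambda$ such that $\nu((1-e^{-1})F)=0$. We show that $I=\Lambda$. Put $\Pi=\prod_{i=1}^2(1-sx_{(i)})(1-tx_{(i)})$. Evaluate $[\W_f(s),\W_f(t)]=0$ using \eqref{eq:WW}, and cancel the factor $s-t$. This gives
\[
\mu\bigl(f_{(1)}f_{(2)}(x_{(1)}-y_{(2)})/\Pi\bigr)=0,\qquad f\in\{1,\xi\}.
\]
We have $[2](x_{(1)}-y_{(2)})=-(q\xi_2-q^{-1}\xi_1)(1-e^{-1})$. So $I$ contains the coefficients of $1/\Pi$ and $e/\Pi$. The coefficients of $1/\Pi$ are the products $h_ih_j$ evaluated at $x_{(1)},x_{(2)}$. These span the algebra $\Lambda'$ of symmetric polynomials in $x_{(1)},x_{(2)}$, because $h_ih_j-h_{i+1}h_{j-1}=e^jh_{i-j}$ for $i\geq j\geq1$. Therefore $\Lambda'+e\Lambda'\subseteq I$.

By Lemma \ref{lem:conj}, $[\tg_1,\nu(F)]=-\kappa[2]^{-1}\nu((a-b)F)$. So $I$ is closed under multiplication by $a-b$. Hence $I\supseteq\Lambda''+e\Lambda''$, where $\Lambda''=\Lambda'[a-b]$. Now
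\[
[2](x_{(1)}+x_{(2)})=q^{-1}a+qb,\qquad[2]^2x_{(1)}x_{(2)}=q^{-2}e+q^2e^{-1}+ab-2.
\]
Since $[2]\neq0$, the algebra $\Lambda''$ contains $a$, $b$, and $q^{-2}e+q^2e^{-1}$. Consequently $\Lambda''+e\Lambda''=\Lambda$, and the first assertion is proved.

So $\nu(F)$ depends only on $\overline F$. Conjugating $\nu(F)$ by $\tg(t)$ multiplies $F$ by $\prod_{i=1}^2(1-ty_{(i)})/(1-tx_{(i)})$. The bar of this series is $1$, because $\xi\mapsto\xi^{-1}$ swaps $x$ and $y$.
\end{proof}

\begin{lemma}\label{lem:Badm}
The map $B$ is admissible. Hence \eqref{eq:R1}--\eqref{eq:R3} hold in $\A$, and $\W_0,\W_1$ satisfy the $q$-Dolan/Grady relations.
\end{lemma}
\begin{proof}
By \eqref{eq:a} we have $[\W_0,\W_1]=\kappa_2(g_1-\tg_1)$. Using this and \eqref{eq:b}, \eqref{eq:c},
\begin{align*}
\kappa[\W_0,\Theta_1]&=[\W_0,[\W_0,\W_1]]_q=\kappa_2[2]\,[\tg_1,\W_0],\\
\kappa[\Theta_1,\W_1]&=[[\W_0,\W_1],\W_1]_q=\kappa_2[2]\,[\W_1,\tg_1].
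\end{align*}
So $\Theta_1+[2]^2\tg_1$ commutes with $\W_0,\W_1$. It commutes with $\tg(t)$ by Lemma \ref{lem:shift}, so it is central. Now \eqref{eq:adm} follows from Lemma \ref{lem:conj}. For the rest use Lemmas \ref{lem:DG}, \ref{lem:shift} and Corollary \ref{cor:root}.
\end{proof}

\begin{definition}
Define $\gamma(u)=\tg\bigl([2]/(u+u^{-1})\bigr)=\sum_{n\in\N}\gamma_nu^n$.
\end{definition}

\noindent We have $\gamma_0=1$. For $n\geq1$, the elements $\gamma_1,\ldots,\gamma_n$ and $\tg_1,\ldots,\tg_n$ have the same span. In terms of $\gamma(u)$, Lemmas \ref{lem:conj}, \ref{lem:shift} give
\begin{equation}\label{eq:R4}
\gamma(u)B_m=B\Bigl(\frac{\varphi(qu)}{\varphi(q^{-1}u)}\,\xi^m\Bigr)\gamma(u),\qquad[\gamma_k,\gamma_n]=0,\qquad[\gamma_k,\Theta_n]=0.
\end{equation}

\begin{definition}(See \cite[Definitions~8.4,~8.6]{ACE}.)
Put $S=[2]/(q^{-1}u+qu^{-1})$ and $T=[2]/(qu+q^{-1}u^{-1})$. Define $\cZ(u)=\sum_{n\in\N}\cZ_n[2]^nu^n$ by
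\begin{align*}
\cZ(u)={}&ST\bigl(u^{-1}\W^-(S)\W^+(T)+u\W^+(S)\W^-(T)\\
&\qquad-q^2\W^-(S)\W^-(T)-q^{-2}\W^+(S)\W^+(T)\bigr)+[2]^2g(S)\tg(T).
\end{align*}
\end{definition}

\noindent For $\ell=\infty$ the following factorization is the principal result of \cite{OqACE}.

\begin{proposition}\label{prop:Z}
We have $\cZ(u)=[2]^2\,\Theta(u)\gamma(q^{-1}u)\gamma(qu)$. Each $\cZ_n$ is central in $\A$.
\end{proposition}
\begin{proof}
Put $X=1/S$ and $Y=1/T$. Then
\begin{align*}
[2](X-x)&=qu^{-1}(1-u\xi^{-1})(1-q^{-2}u\xi),\\
[2](X-y)&=qu^{-1}(1-u\xi)(1-q^{-2}u\xi^{-1}),\\
[2](Y-x)&=q^{-1}u^{-1}(1-u\xi)(1-q^2u\xi^{-1}).
\end{align*}
Put $Q=(X-x_{(1)})(X-x_{(2)})$. By \eqref{eq:WW}, the four terms of $\cZ(u)$ that involve $\W^\pm$ have sum $\mu(M_1/Q)\tg(S)\tg(T)$, where
\[
M_1=(u\xi_1-q^2)(1-q^{-2}u^{-1}\xi_2)\frac{X-y_{(2)}}{Y-x_{(2)}}=(u\xi_1-q^2)(q^{-2}-u^{-1}\xi_2).
\]
By \eqref{eq:a} and Lemma \ref{lem:conj}, $[2]^2g(S)=\bigl([2]^2+\kappa^{-1}\mu(M_2/Q)\bigr)\tg(S)$, where
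\[
M_2=[2]\xi_2(X-x_{(1)})-[2]\xi_1(X-y_{(2)}).
\]
Comparing the coefficients of $u,1,u^{-1}$ shows that
\[
\kappa M_1+M_2=(q\xi_2-q^{-1}\xi_1)(q^{-2}u+q^2u^{-1}-b).
\]
So $\cZ(u)=([2]^2+\nu(F))\tg(S)\tg(T)$, where $F=(q^{-2}u+q^2u^{-1}-b)/Q$. Since $\overline Q=(X-x)(X-y)$, we find that $\overline F=[2]^2u/((1-u\xi)(1-u\xi^{-1}))$. By Lemma \ref{lem:shift}, $\nu(F)=[2]^2(\Theta(u)-1)$. Also $\tg(S)=\gamma(q^{-1}u)$ and $\tg(T)=\gamma(qu)$. This proves the formula.

By \eqref{eq:R4}, conjugating $B(f)$ by $\gamma(q^{-1}u)\gamma(qu)$ multiplies $f$ by $r(u)^{-1}$. By this and \eqref{eq:R2}, $\cZ(u)$ commutes with each $B_m$. It also commutes with $\tg(t)$, so it is central.
\end{proof}

\section{PBW bases for $\A$}

In this section we prove our first main result. We will use the following fact.

\begin{lemma}\label{lem:cite}{\rm (See \cite[Proposition~5.1, Theorem~6.1]{ACE}.)}
Let $v$ be an indeterminate, and consider the algebra $\mathcal A_v$ over $\F(v)$. Its alternating generators give a PBW basis in any linear order such that
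\begin{equation}\label{eq:order}
\G_{i+1}<\W_{-j}<\W_{k+1}<\tG_{n+1}\qquad(i,j,k,n\in\N).
\end{equation}
Every product of alternating generators is written in this basis by finitely many applications of reduction rules whose coefficients lie in the ring $\mathbb A=\F[v^{\pm1},(v^2-v^{-2})^{-1}]$.
\end{lemma}

\noindent We call $B_m$ $(m\in\Z)$ and $\Theta_n,\gamma_n$ $(n\geq1)$ the {\it root letters}. A {\it root word} is a finite sequence of root letters, which we identify with its product. The {\it weight} of a root word is the triple
\[
\bigl(\text{number of }B\text{'s},\ \text{sum of the indices of the }\Theta\text{'s and }\gamma\text{'s},\ \textstyle\sum m^2\bigr)\in\N^3,
\]
where the last sum is over the factors $B_m$. We compare weights lexicographically. This is a well-order that is compatible with concatenation.

\begin{theorem}\label{thm:pbw}
The following {\rm (i)--(iii)} hold.
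\begin{enumerate}
\item[\rm(i)] The alternating generators give a PBW basis for $\A$ in any linear order that satisfies \eqref{eq:order}.
\item[\rm(ii)] The root letters give a PBW basis for $\A$ in every linear order. The algebra $\A$ is presented by these letters and the relations \eqref{eq:R1}--\eqref{eq:R3}, \eqref{eq:R4}.
\item[\rm(iii)] The $B_m,\Theta_n$ give a PBW basis for $\U$ in every linear order. The algebra $\U$ is presented by these letters and the relations \eqref{eq:R1}--\eqref{eq:R3}.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:cite}, the $\mathbb A$-span $L$ of the ordered alternating words in $\mathcal A_v$ is an $\mathbb A$-subalgebra, free on those words. There is a homomorphism $\A\to L/(v-q)L$ that sends each alternating generator to its namesake. Therefore the ordered alternating words are linearly independent in $\A$.

Assign degrees as follows, and extend them additively to words:
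\begin{gather*}
\deg B_m=|2m-1|,\qquad\deg\Theta_n=\deg\gamma_n=\deg\G_n=\deg\tG_n=2n,\\
\deg\W_{-k}=\deg\W_{k+1}=2k+1.
\end{gather*}
In each positive degree there are two root letters and two alternating generators. So for $d\in\N$, the ordered root words of degree at most $d$ and the ordered alternating words of degree at most $d$ are equal in number. Call this finite number $n_d$.

Consider two distinct root letters $X,Y$. By \eqref{eq:R1}--\eqref{eq:R3} and \eqref{eq:R4}, $XY$ is a nonzero multiple of $YX$ plus a linear combination of root words that have smaller weight and no greater degree. For \eqref{eq:R1}, this follows from the strict convexity of $m^2$, the convexity of $|2m-1|$, and $2n\leq|2m-1|+|2m+2n-1|$. For \eqref{eq:R2} and \eqref{eq:R4}, it holds because the coefficients of $u^j$ in $r(u)$ and $\varphi(qu)/\varphi(q^{-1}u)$ involve only powers $\xi^i$ with $|i|\leq j$.

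Fix a linear order on the root letters, and let $V_d$ denote the span of the ordered root words of degree at most $d$. By induction on the weight, $V_d$ contains every root word of degree at most $d$. By Definition \ref{def:B} and \eqref{eq:a}, each alternating generator is a linear combination of root words of no greater degree. So $V_d$ contains the $n_d$ independent ordered alternating words of degree at most $d$. Since $\dim V_d\leq n_d$, both families are bases for $V_d$. As $\A=\bigcup_dV_d$, this gives the PBW bases in (i), (ii).

The straightening used only the listed relations, so these are defining relations. Finally, $\U$ is generated by the $B_m,\Theta_n$ because $B$ is admissible. A word in these letters is straightened using only \eqref{eq:R1}--\eqref{eq:R3}. This gives (iii).
\end{proof}

\begin{corollary}\label{cor:auto}
There is an automorphism of $\A$ that sends $B_m\mapsto B_{m+1}$ and fixes each $\Theta_n,\gamma_n$.
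\end{corollary}
\begin{proof}
This shift permutes the defining relations in Theorem \ref{thm:pbw}(ii).
\end{proof}

\section{How $\A$ is related to the $q$-Onsager algebra}

By Lemma \ref{lem:Badm} there is an algebra homomorphism $\iota:O_q\to\A$ that sends $W_i\mapsto\W_i$. Its image is $\U$. In this section we find its kernel. We equip $O_q$ with the admissible map such that $B_0=W_0$ and $B_1=W_1$. Then $\iota$ sends each $B_m,\Theta_n$ to its namesake.

\begin{definition}\label{def:J}
Let $J$ denote the two-sided ideal of $O_q$ generated by
\begin{enumerate}
\item[(a)] the elements $[\Theta_1,\Theta_{n-1}]$, for all positive integers $n$ divisible by $\ell$;
\item[(b)] only if $\ell=4$, the elements $[B_m,B_{m+1}]_q-[B_0,B_1]_q$ for $m\in\Z$.
\end{enumerate}
Note that $J=0$ if $\ell=\infty$.
\end{definition}

\begin{lemma}\label{lem:base}
In $O_q/J$ we have $\nu(e^m)=\Theta_1$ for all $m\in\Z$.
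\end{lemma}
\begin{proof}
For $\ell=4$ this is part of the definition of $J$. Assume that $\ell\neq4$, so $\kappa_4\neq0$. By Lemma \ref{lem:DG} the result holds for $m=-1,0,1$. By admissibility,
\begin{equation}\label{eq:T1}
[\Theta_1,\nu(F)]=\nu(R_1F),\qquad F\in\Lambda.
\end{equation}
Taking $F=1$ gives $\nu(R_1)=0$, so $\nu(b)=\nu(a)=\Theta_2$. Now \eqref{eq:cube0} at $m=-1,0$ shows that for $f\in\{1,\xi\}$,
\begin{equation}\label{eq:T2B}
[\Theta_2,B(f)]=\Theta_1B(\alpha f)-B(\beta f)\Theta_1=B(r_1f)\Theta_1+B(r_2f).
\end{equation}
The element $\Theta_1=\nu(1)$ involves only $B_0,B_1$. So \eqref{eq:T2B} and \eqref{eq:adm} suffice to give $[\Theta_2,\Theta_1]=\nu(R_1)\Theta_1+\nu(R_2)=\nu(R_2)$. By Lemma \ref{lem:R}(i) and \eqref{eq:T1}, $\nu(R_2)=(q^2+q^{-2})[\Theta_1,\Theta_2]$. Hence
\[
(q^2+1+q^{-2})[\Theta_1,\Theta_2]=0.
\]
The scalar is $\kappa_3/\kappa$, which is nonzero unless $\ell=3$. If $\ell=3$ then $[\Theta_1,\Theta_2]$ is a generator of $J$. In either case $[\Theta_1,\Theta_2]=0$ in $O_q/J$.

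Taking the commutator of \eqref{eq:T2B} with $\Theta_1$ therefore replaces $f$ by $\kappa_2(\xi-\xi^{-1})f$. So \eqref{eq:T2B} holds for all $f$, and \eqref{eq:Tnu} holds for $k\leq2$. Consequently, if $\nu(F)=\Theta_1$ then $\nu(R_1F)$, $\nu(R_1^2F)$, $\nu(R_2F)$ are all zero. By Lemma \ref{lem:R}(i),
\[
\kappa_4(e-1)(e-e^{-1})=\kappa_2^{-1}(q^2e+q^{-2})R_1^2-(e-1)R_2.
\]
Multiply this by $e^m$ and apply $\nu$. We find that if $\nu(e^m)=\nu(e^{m+1})=\Theta_1$, then $\nu(e^{m+2})+\nu(e^{m-1})=2\Theta_1$. The result follows by induction in both directions.
\end{proof}

\begin{lemma}\label{lem:step}
In $O_q/J$ we have $\nu(eF)=\nu(F)$ for all $F\in\Lambda$.
\end{lemma}
\begin{proof}
The result holds on $\Lambda_1$ by Lemma \ref{lem:base}. We assume that it holds on $\Lambda_n$, and prove it on $\Lambda_{n+1}$. Recall that $[\Theta_1,\nu(F)]=\kappa_2\nu((e-1)bF)$. So $\Theta_1$ commutes with $\Theta_j$ for $j<n$. Put $X=\kappa_2^{-1}[\Theta_1,\Theta_n]$. For $m\in\Z$, the element $\nu(e^{m+1}a^{n-1})-\Theta_n$ is in the span of $\Theta_1,\ldots,\Theta_{n-1}$. Taking the commutator with $\Theta_1$ gives $\nu((e-1)e^ma^n)=X$. Hence
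\begin{equation}\label{eq:X}
\nu\bigl((e-1)F\bigr)=(\text{coefficient of }\xi^n\text{ in }\overline F)\,X,\qquad F\in\Lambda_{n+1}.
\end{equation}
It suffices to show that $X=0$. Put $M=n+1$. If $n=1$ then clearly $X=0$. If $\ell\mid M$ then $X=0$ by the definition of $J$. So assume that $n\geq2$ and $\kappa_M\neq0$.

By Lemma \ref{lem:cube}, equation \eqref{eq:Tnu} holds for $k\leq n$. Using Lemma \ref{lem:R}(ii) and \eqref{eq:X}, for $1\leq k\leq n$ we get
\[
[\Theta_k,\Theta_{M-k}]=\sum_{j=1}^k\nu\bigl((e-1)E_jh_{n-k}\bigr)\Theta_{k-j}=\kappa_{2k}X.
\]
Add this equation to the one with $k$ replaced by $M-k$. The result is
\[
0=(\kappa_{2k}+\kappa_{2M-2k})X=\kappa_M(q^{M-2k}+q^{2k-M})X.
\]
Since $q^4\neq1$, the factor $q^{M-2k}+q^{2k-M}$ is nonzero for $k=1$ or $k=2$. So $X=0$.
\end{proof}

\noindent Here is our second main result.

\begin{theorem}\label{thm:ker}
The kernel of $\iota$ is $J$. Thus $\iota$ induces an isomorphism $O_q/J\to\U$.
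\end{theorem}
\begin{proof}
By \eqref{eq:R1} and \eqref{eq:R3} we have $\iota(J)=0$. By Lemma \ref{lem:step} and Corollary \ref{cor:root}, the relations \eqref{eq:R1}--\eqref{eq:R3} hold in $O_q/J$. By Theorem \ref{thm:pbw}(iii) there is a homomorphism $\U\to O_q/J$ that sends $\W_i\mapsto W_i+J$. It is inverse to the map induced by $\iota$.
\end{proof}

\noindent It remains to see that the generators of $J$ are nonzero. We will use the following construction, whose proof is in Appendix A.

\begin{proposition}\label{prop:ext}
Let $\omega:\Lambda\to\F$ be linear, and let $\eta_{k,n}\in\F$ for $k,n\geq1$. Assume that for $k,n\geq1$ and $m\in\Z$,
\begin{gather*}
\omega(e^{\pm1})=0,\qquad\omega(h_{n-1})=0,\qquad\eta_{n,n}=0,\qquad\eta_{k,n}=-\eta_{n,k},\\
\omega(R_ke^mh_{n-1})=\eta_{k,n}.
\end{gather*}
Then there exist an algebra $\hat\U$, a nonzero $c\in\hat\U$, and a homomorphism $O_q\to\hat\U$ that sends
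\[
[\Theta_k,\Theta_n]\mapsto\eta_{k,n}c,\qquad\nu(e^m)-\nu(1)\mapsto\omega(e^m)c.
\]
\end{proposition}

\begin{theorem}\label{thm:min}
Assume that $\ell<\infty$.
\begin{enumerate}
\item[\rm(i)] No generator of type {\rm (a)} in Definition \ref{def:J} lies in the ideal generated by the remaining generators of $J$.
\item[\rm(ii)] If $\ell=4$, then $J$ is not generated by the generators of type {\rm (a)}.
\item[\rm(iii)] The map $\iota$ is not injective, the ideal $J$ is not finitely generated, and the algebra $\U$ is not finitely presented.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Fix a positive multiple $M$ of $\ell$. Put $\lambda_M=1$, $\lambda_{-M}=-1$, and $\lambda_j=0$ for all other $j\in\Z$. Define
\[
\omega(e^mh_{n-1})=m\lambda_n,\qquad\eta_{k,n}=\kappa_{2k}(\lambda_{n+k}+\lambda_{n-k}).
\]
We check the hypotheses of Proposition \ref{prop:ext}. We have $\omega(h_{n-1})=0$, and $\omega(e^m)=0$ for all $m$. If $\lambda_{n+k}\neq0$ then $\kappa_{2k}=-\kappa_{2n}$. If $\lambda_{n-k}\neq0$ then $\kappa_{2k}=\kappa_{2n}$. So $\eta_{k,n}=-\eta_{n,k}$. If $\lambda_{2n}\neq0$ then $\kappa_{2n}=0$, so $\eta_{n,n}=0$.

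For $j\in\Z$ put $\chi_j=(\xi^j-\xi^{-j})/(\xi-\xi^{-1})$, so that $\overline{h_{n-1}}=\chi_n$. By construction, $\omega((e-1)F)$ is the value at $\overline F$ of the linear functional $\chi_j\mapsto\lambda_j$. Also $(\xi^k+\xi^{-k})\chi_n=\chi_{n+k}+\chi_{n-k}$. By Lemma \ref{lem:R}(ii) we get $\omega(R_ke^mh_{n-1})=\eta_{k,n}$, as required.

For a positive multiple $n$ of $\ell$ we have $\eta_{1,n-1}=\kappa_2\lambda_n$, since $\ell\nmid n-2$. So the homomorphism from Proposition \ref{prop:ext} kills every generator of $J$ except $[\Theta_1,\Theta_{M-1}]$, which it sends to $\kappa_2c\neq0$.

\noindent(ii) Here $q^4=q^{-4}$, so \eqref{eq:R} becomes $1$ when $a=0$. For $F\in\F[a,e^{\pm1}]$ let $\omega(F)$ denote the coefficient of $a^0e^{-2}$ in $F$, and take $\eta_{k,n}=0$. The hypotheses of Proposition \ref{prop:ext} hold. The resulting homomorphism kills the generators of type (a), but not $\nu(e^{-2})-\nu(1)$.

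\noindent(iii) By (i), $J\neq0$, and no finite set of the listed generators generates $J$. So $J$ is not finitely generated. A surjection from a finitely generated algebra onto a finitely presented algebra has a finitely generated kernel. So $\U$ is not finitely presented.
\end{proof}

\noindent In particular, at a root of unity the imaginary root vectors of $O_q$ do not mutually commute. This should be compared with \cite[Proposition~5.12]{BK}.

\section{The center of $\A$}

Let $P$ denote the subalgebra of $\A$ generated by the $\Theta_n,\gamma_n$. By Theorem \ref{thm:pbw} it is a polynomial algebra on these elements. We grade $P$ by giving $\Theta_n,\gamma_n$ degree $n$. By Proposition \ref{prop:Z}, $\cZ_n$ is homogeneous of degree $n$, and
\begin{equation}\label{eq:Zlin}
[2]^{n-2}\cZ_n=\Theta_n+(q^n+q^{-n})\gamma_n+(\text{products of generators of lower degree}).
\end{equation}
So $P$ is also a polynomial algebra on the $\gamma_n,\cZ_n$.
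\medskip

\noindent By an {\it exponent} we mean a finitely supported sequence $\mathbf k=(k_m)_{m\in\Z}$ in $\N$. Write $B^{\mathbf k}=\prod_mB_m^{k_m}$, with the indices increasing from left to right. By Theorem \ref{thm:pbw}, the $B^{\mathbf k}$ form a basis for $\A$ as a right $P$-module. They also form a basis for $\U$ as a right module over $\F[\Theta]=\F[\Theta_1,\Theta_2,\ldots]$.
\medskip

\noindent For the rest of this section we assume that $\ell<\infty$.

\begin{definition}
Let $\mathrm{Ch}_\ell$ denote the monic polynomial of degree $\ell$ such that $\mathrm{Ch}_\ell(z+z^{-1})=z^\ell+z^{-\ell}$. For $m\in\Z$ put $C_m=\mathrm{Ch}_\ell(B_m)$. Let $\ell'$ denote the order of $q^4$. Define $N_k,N'_k$ for $k\geq1$ by
\[
\prod_{j=0}^{\ell-1}\gamma(q^{2j}u)=1+\sum_{k\geq1}N_ku^{k\ell},\qquad
\prod_{j=0}^{\ell'-1}\Theta(q^{4j}u)=1+\sum_{k\geq1}N'_ku^{k\ell'}.
\]
This makes sense because the two products are invariant under $u\mapsto q^2u$ and $u\mapsto q^4u$, respectively.
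\end{definition}

\begin{lemma}\label{lem:C}
Each $C_m$ is central in $\A$.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:auto} we may take $m=0$. Let $\sL,\sR$ denote multiplication by $\W_0$. By \eqref{eq:b} and \eqref{eq:a},
\[
(\sL-\sR)(q\sR-q^{-1}\sL)\tg(t)=\kappa\kappa_2\bigl(\tg(t)-g(t)\bigr).
\]
By \eqref{eq:b}, $(q\sL-q^{-1}\sR)(\tg(t)-g(t))=[2](\sL-\sR)\tg(t)$. Together these give $\Gamma_{\W_0}(\tg(t))=0$. Also $\Gamma_{\W_0}$ kills $\W_0$ and $\W_1$. So it kills a generating set for $\A$.

Now view \eqref{eq:Gamma} as a monic cubic in an indeterminate $\sL$, and put $\sR=z+z^{-1}$. Its roots are $q^{2i}z+q^{-2i}z^{-1}$ for $i=-1,0,1$. They are distinct since $q^4\neq1$, and each is a root of $\mathrm{Ch}_\ell(\sL)-\mathrm{Ch}_\ell(\sR)$. So the cubic divides this polynomial in $\F[\sL,\sR]$. Therefore $C_0$ commutes with everything that $\Gamma_{\W_0}$ kills.
\end{proof}

\noindent Call an exponent $\mathbf k$ {\it restricted} whenever $k_m<\ell$ for all $m$. Write $C^{\mathbf i}=\prod_mC_m^{i_m}$. The elements $C_m^iB_m^k$ $(i\in\N,\ 0\leq k<\ell)$ form a basis for $\F[B_m]$. By this and Lemma \ref{lem:C}, each $z\in\A$ has a unique expression
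\begin{equation}\label{eq:expand}
z=\sum C^{\mathbf i}B^{\mathbf k}p_{\mathbf i,\mathbf k},\qquad\mathbf k\text{ restricted},\quad p_{\mathbf i,\mathbf k}\in P.
\end{equation}
Moreover $z\in\U$ if and only if every $p_{\mathbf i,\mathbf k}\in\F[\Theta]$.

\begin{lemma}\label{lem:cent}
The element \eqref{eq:expand} commutes with $\Theta_1$ if and only if $p_{\mathbf i,\mathbf k}=0$ for all $\mathbf k\neq0$.
\end{lemma}
\begin{proof}
Compare two exponents first by the sum of their entries, and then by their entries at the largest index where they differ. This linear order is compatible with addition. The {\it leading exponent} of a nonzero element $\sum B^{\mathbf k}p_{\mathbf k}$ is the largest $\mathbf k$ such that $p_{\mathbf k}\neq0$.

Consider a product of $B$'s that has multiplicities $\mathbf k$ and $j$ inversions. It is equal to $q^{2j}B^{\mathbf k}$ plus terms with smaller exponent. This follows from \eqref{eq:R1} by induction on the weight. Indeed each correction term either moves two indices strictly inside the interval between them or has fewer $B$'s, and straightening never increases the number of $B$'s.

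Let $\mathbf k\neq0$ be restricted, and let $n$ be maximal such that $k_n\neq0$. Let $\mathbf k'$ be obtained from $\mathbf k$ by replacing one $B_n$ by $B_{n+1}$. By \eqref{eq:adm} and the previous paragraph, $[\Theta_1,B^{\mathbf k}]$ has leading exponent $\mathbf k'$, with coefficient
\[
\kappa_2(1+q^2+\cdots+q^{2k_n-2})\neq0.
\]
So for $0\neq p\in P$, the element $[\Theta_1,C^{\mathbf i}B^{\mathbf k}p]=C^{\mathbf i}[\Theta_1,B^{\mathbf k}]p$ has leading exponent $\ell\mathbf i+\mathbf k'$. The exponent $\mathbf k'$ is restricted and determines $\mathbf k$. Hence distinct pairs $(\mathbf i,\mathbf k)$ give distinct leading exponents, and no cancellation is possible. The terms of \eqref{eq:expand} with $\mathbf k=0$ commute with $\Theta_1$. The result follows.
\end{proof}

\noindent Next we find the central elements of $P$. The following lemma is stated so that it applies to both $\gamma(u)$ and $\Theta(u)$.

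\begin{lemma}\label{lem:inv}
Let $\zeta\in\F$ be such that $\zeta^2$ has finite order $d$. Let $A_1,A_2,\ldots$ be commuting indeterminates. Put $A(u)=1+\sum_{n\geq1}A_nu^n$, and write $\prod_{j=0}^{d-1}A(\zeta^{2j}u)=1+\sum_{k\geq1}A^*_ku^{kd}$. Let $\delta$ denote the homomorphism from $\F[A_1,A_2,\ldots]$ to $\F[A_1,A_2,\ldots][\xi^{\pm1}]$ that sends $A(u)\mapsto A(u)\varphi(\zeta u)/\varphi(\zeta^{-1}u)$. Then:
\begin{enumerate}
\item[\rm(i)] $\F[A_1,A_2,\ldots]$ is a polynomial algebra on the $A_k^*$ and the $A_n$ with $d\nmid n$;
\item[\rm(ii)] $\delta(p)=p$ if and only if $p\in\F[A_1^*,A_2^*,\ldots]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The element $A_k^*-dA_{kd}$ is a polynomial in the $A_n$ with $n<kd$. Also $d\neq0$ in $\F$, being the order of a root of unity.

\noindent(ii) For a series $f$ with constant term $1$, put $f^\natural(u)=f(\zeta u)/f(\zeta^{-1}u)$. Multiplying $A(u)$ by $f^\natural$ does not change the $A_k^*$, since the product telescopes. So $\delta(A_k^*)=A_k^*$.

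Conversely, assume that $\delta(p)=p$ and that $p$ involves only $A_1,\ldots,A_n$. Let $\mathbb K$ denote the algebraic closure of $\F$. View $p$ as a function on the group $H$ of series over $\mathbb K$ with constant term $1$, taken modulo $u^{n+1}$. For nonzero $\theta\in\mathbb K$ let $\varphi_\theta$ denote $\varphi$ at $\xi=\theta$. Then $p$ is invariant under multiplication by each $\varphi_\theta^\natural$.

Given $f\in H$, represent it by a polynomial of degree at most $n$, and factor $f(u)+u^{2n+1}=\prod_{i=1}^{2n+1}(1-\theta_iu)$. Then
\[
\prod_{i=1}^{2n+1}(1-\theta_i^{-1}u)=1+u^{2n+1}f(u^{-1})\equiv1\pmod{u^{n+1}}.
\]
So $f=\prod_i\varphi_{\theta_i}$ in $H$, and $p$ is invariant under multiplication by $f^\natural$.

Multiplication by $(1+\theta u^j)^\natural$ adds $\theta(\zeta^j-\zeta^{-j})$ to $A_j$, and leaves the earlier coefficients alone. If $d\nmid j$ then $\zeta^j\neq\zeta^{-j}$. Working through $j=1,\ldots,n$, we can therefore make every $A_j$ with $d\nmid j$ equal to zero, without changing the values of $p$ and the $A_k^*$. By (i), $p$ is a polynomial in the $A_k^*$.
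\end{proof}

\noindent We can now prove our third main result.

\begin{theorem}\label{thm:center}
Assume that $\ell<\infty$.
\begin{enumerate}
\item[\rm(i)] The center of $\A$ is the polynomial algebra on the algebraically independent elements
\[
\cZ_n\ \ (n\geq1),\qquad N_k\ \ (k\geq1),\qquad C_m\ \ (m\in\Z).
\]
\item[\rm(ii)] The algebra $\A$ is a free module over its center. A basis consists of the products $B^{\mathbf k}p$, where $\mathbf k$ is restricted and $p$ is a monomial in the $\gamma_n$ with $\ell\nmid n$.
\item[\rm(iii)] The center of $\U$ is the polynomial algebra on the algebraically independent elements $N'_k$ $(k\geq1)$ and $C_m$ $(m\in\Z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\delta:P\to P[\xi^{\pm1}]$ denote the homomorphism that sends
\[
\gamma(u)\mapsto\gamma(u)\frac{\varphi(qu)}{\varphi(q^{-1}u)},\qquad
\Theta(u)\mapsto\Theta(u)\frac{\varphi(q^{-2}u)}{\varphi(q^2u)}.
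\]
It fixes each $\cZ_n$. Write $\delta(p)=\sum_j\delta_j(p)\xi^j$. By \eqref{eq:R2} and \eqref{eq:R4},
\begin{equation}\label{eq:delta}
pB_m=\sum_jB_{m+j}\,\delta_j(p),\qquad p\in P,\quad m\in\Z.
\end{equation}
So if $\delta(p)=p$ then $p$ is central in $\A$.

Now let $z\in\A$ commute with $\U$. By Lemma \ref{lem:cent}, $z=\sum C^{\mathbf i}p_{\mathbf i}$ with $p_{\mathbf i}\in P$. Expand $[z,B_0]=0$ using \eqref{eq:delta}. By the uniqueness in \eqref{eq:expand}, $\delta(p_{\mathbf i})=p_{\mathbf i}$ for all $\mathbf i$. So the center of $\A$ consists of the sums $\sum C^{\mathbf i}p_{\mathbf i}$ with each $p_{\mathbf i}$ fixed by $\delta$. The center of $\U$ consists of those sums in which also $p_{\mathbf i}\in\F[\Theta]$.

View $P$ as a polynomial algebra on the $\gamma_n,\cZ_n$. By Lemma \ref{lem:inv} with $\zeta=q$, the elements of $P$ fixed by $\delta$ are the polynomials in the $N_k,\cZ_n$. By Lemma \ref{lem:inv} with $\zeta=q^{-2}$, the elements of $\F[\Theta]$ fixed by $\delta$ are the polynomials in the $N_k'$. Algebraic independence and (ii) follow from Lemma \ref{lem:inv}(i) and the uniqueness in \eqref{eq:expand}.
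\end{proof}

\section{Tensor product factorizations of $\A$}

In this section we allow $\ell=\infty$ again. For $n\geq1$ define the central element
\[
\cZ'_n=\begin{cases}\cZ_n,&\text{if }\ell\nmid n;\\ N_{n/\ell},&\text{if }\ell\mid n.\end{cases}
\]

\begin{theorem}\label{thm:odd}
Assume that $\ell$ is odd or infinite. Then there is an algebra isomorphism
\[
(O_q/J)\otimes\F[z_1,z_2,\ldots]\to\A
\]
that sends $(W_i+J)\otimes1\mapsto\W_i$ for $i=0,1$, and $1\otimes z_n\mapsto\cZ'_n$ for $n\geq1$.
\end{theorem}
\begin{proof}
If $q^n+q^{-n}=0$ then $\ell\mid2n$, so $\ell\mid n$. By this and \eqref{eq:Zlin}, for $\ell\nmid n$ the coefficient of $\gamma_n$ in $\cZ'_n$ is nonzero. For $\ell\mid n$ this coefficient is $\ell$, which is also nonzero. So $P$ is a polynomial algebra on the $\Theta_n,\cZ'_n$. The $B^{\mathbf k}$ form a basis for $\A$ over $P$, and for $\U$ over $\F[\Theta]$. Therefore the multiplication map $\U\otimes\F[\cZ'_1,\cZ'_2,\ldots]\to\A$ is bijective. It is an algebra homomorphism since the $\cZ_n'$ are central. Now apply Theorem \ref{thm:ker}.
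\end{proof}

\noindent We next find the exact range of validity for the factorizations in \cite{ACE}. Let $\cZ$ denote the subalgebra of $\A$ generated by $\{\cZ_n\}_{n=1}^\infty$.

\begin{corollary}
The following {\rm (i), (ii)} hold.
\begin{enumerate}
\item[\rm(i)] The multiplication map $\U\otimes\cZ\to\A$ is an isomorphism if $\ell=\infty$, or if $\ell$ is odd and ${\rm Char}(\F)\neq2$. In every other case it is neither injective nor surjective.
\item[\rm(ii)] The homomorphism $\phi$ in \eqref{eq:phi} is an isomorphism if and only if $q$ is not a root of unity.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Using the basis $B^{\mathbf k}$, it suffices to consider the multiplication map $\F[\Theta]\otimes\cZ\to P$. This is a graded map, and the two sides have the same finite dimension in each degree. So it is injective if and only if it is surjective. By \eqref{eq:Zlin}, it is surjective if and only if $q^n+q^{-n}\neq0$ for all $n\geq1$. This says that $-1$ is not a positive power of $q^2$, which is the stated condition.

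\noindent(ii) Use Theorems \ref{thm:odd} and \ref{thm:min}(iii).
\end{proof}

\noindent For even $\ell$, a different choice of central elements does not help.

\begin{theorem}\label{thm:even}
Assume that $\ell$ is finite and even. Then $\A$ is not finitely generated as an algebra over its center. Hence $\A$ is not isomorphic to the tensor product of a finitely generated algebra and a commutative algebra.
\end{theorem}
\begin{proof}
For $k\geq1$ let $P_k$ denote the subalgebra of $P$ generated by $\gamma_1,\ldots,\gamma_k$ and all the $\Theta_n,\cZ_n,N_n$. We have $\delta(P_k)\subseteq P_k[\xi^{\pm1}]$. By \eqref{eq:delta}, the subspace
\[
\U P_k=\bigoplus_{\mathbf j}B^{\mathbf j}P_k
\]
is a subalgebra of $\A$. It contains the center, by Theorem \ref{thm:center}. These subalgebras increase with $k$, and their union is $\A$. So it suffices to show that $P_k\neq P$ for every $k$.

Pick an odd multiple $n$ of $\ell/2$ such that $n>k$. Then $\ell\nmid n$ and $q^n+q^{-n}=0$. The only listed generators of $P_k$ that have degree $n$ are $\Theta_n$ and $\cZ_n$. By \eqref{eq:Zlin}, neither involves $\gamma_n$. So $\gamma_n\notin P_k$.
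\end{proof}

\section*{Appendix A}

In this appendix we prove Proposition \ref{prop:ext} using the diamond lemma \cite[Theorem~1.2]{berg}. Consider the free algebra on letters $B_m$ $(m\in\Z)$, $\Theta_n$ $(n\geq1)$, and $c$. Define $B$ and $\nu$ as in Definition \ref{def:nu}, but treat the $\Theta_n$ as independent letters. Define a linear map $\pi$ on $\Lambda$ by $\pi(e^mh_{n-1})=\Theta_n$. Note that $\pi$ vanishes on $(e-1)\Lambda$. Let $\hat\U$ denote the quotient by the following reduction rules:
\begin{enumerate}
\item[(A1)] $B_{m+n}B_m\to B_{m+n}B_m+q\kappa\bigl(\nu(F)-\pi(F)-\omega(F)c\bigr)$, where $n\geq1$ and $F=e^mh_{n-1}$;
\item[(A2)] $\Theta_nB_m\to\sum_{j=0}^nB(r_j\xi^m)\Theta_{n-j}$;
\item[(A3)] $\Theta_k\Theta_n\to\Theta_n\Theta_k+\eta_{k,n}c$, for $k>n$;
\item[(A4)] $cX\to0$ and $Xc\to0$, for every letter $X$.
\end{enumerate}
By \eqref{eq:explicit}, the word $B_{m+n}B_m$ cancels on the right in (A1). If we erase the terms that contain $c$, then (A1)--(A3) become \eqref{eq:R1}--\eqref{eq:R3}.
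\medskip

\noindent Order the letters by $\cdots<B_0<B_1<\cdots<\Theta_1<\Theta_2<\cdots<c$. Define the weight of a word as in Section 5, ignoring $c$. For words $w,w'$ write $w'<w$ whenever $w'$ has smaller weight, or $w'$ is a rearrangement of $w$ with fewer inversions. This is a semigroup partial order with the descending chain condition, and it is compatible with the rules. There are no inclusion ambiguities. The overlap ambiguities are of three kinds.
\medskip

\noindent{\it Ambiguities that contain $c$.} No rule has a constant term on the right. So both reductions lead to $0$ by (A4).
\medskip

\noindent{\it Ambiguities of the form $BBB$, $\Theta\Theta B$, or $\Theta\Theta\Theta$.} By Theorem \ref{thm:pbw}(iii) and the diamond lemma, these are resolvable when the terms containing $c$ are erased. Perform the same reductions without erasing. In the first two cases, each $c$-free word that arises has an odd number of $B$'s. In the third case it has length three. So whenever (A1) or (A3) is applied, it is applied to a proper factor of a word. The resulting $c$ is therefore adjacent to another letter, and that term is removed by (A4). Hence these ambiguities are resolvable.
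\medskip

\noindent{\it Ambiguities $w=\Theta_kB_{m+n}B_m$.} We show that these are resolvable relative to the partial order. Write $\equiv$ for congruence modulo applications of the rules to words less than $w$. Let $w'$ and $w''$ denote the results of applying (A2) and (A1) to $w$, respectively. With $F=e^mh_{n-1}$,
\[
w''-w'=\bigl(w-w'+q\kappa\Theta_k\nu(F)\bigr)-q\kappa\Theta_k\bigl(\Theta_n+\omega(F)c\bigr).
\]
The word $w$ has coefficient $-1$ in $q\kappa\Theta_k\nu(F)$. So the first parenthesis is $q\kappa\Theta_k\nu(F)$ with $w$ replaced by $w'$, and all its words are less than $w$. Move the $\Theta$'s to the right using (A2), as in \eqref{eq:Tnu}. Then apply (A1) and (A4). All the words involved are less than $w$, so the first parenthesis is congruent to $q\kappa$ times
\begin{align*}
\sum_{j=0}^k\nu(R_jF)\Theta_{k-j}
&\equiv\sum_{j=0}^k\bigl(\pi(R_jF)+\omega(R_jF)c\bigr)\Theta_{k-j}\\
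&\equiv\Theta_n\Theta_k+\omega(R_kF)c.
\end{align*}
Here we used $\pi(R_jF)=0$ for $j\geq1$, which follows from Lemma \ref{lem:R}(ii). By hypothesis $\omega(R_kF)=\eta_{k,n}$. Therefore
\[
w''-w'\equiv q\kappa\bigl(\Theta_n\Theta_k+\eta_{k,n}c-\Theta_k\Theta_n\bigr)\equiv0.
\]
The last step uses (A3) together with $\eta_{k,n}=-\eta_{n,k}$ and $\eta_{n,n}=0$.
\medskip

\noindent By the diamond lemma, the irreducible words form a basis for $\hat\U$. In particular $c\neq0$. In $\hat\U$ we have $\nu(F)=\pi(F)+\omega(F)c$ for all $F\in\Lambda$. Since $\omega(h_{n-1})=0$, the letter $\Theta_n$ is equal to $\nu(h_{n-1})$. So $B$ is admissible by (A2). Since $\omega(e^{\pm1})=0$, Lemma \ref{lem:DG} gives a homomorphism $O_q\to\hat\U$ that sends $W_i\mapsto B_i$. By the uniqueness of admissible maps, it sends each $B_m,\Theta_n$ to its namesake. The formulas in Proposition \ref{prop:ext} now follow from (A1) and (A3). \hfill$\Box$

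\end{document}
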